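\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\be}{\begin{enumerate}[\upshape (i)]}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\tstr}{{\it t}--structure}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dqc}{\mathbf{D}_{\mathbf{qc}}}
\newcommand{\dperf}[1]{\D^{\mathrm{perf}}(#1)}
\newcommand{\dperfs}[2]{\D^{\mathrm{perf}}_{#1}(#2)}
\newcommand{\dcohs}[1]{\D^b_{\mathrm{coh},#1}}
\newcommand{\T}{\Sigma}
\newcommand{\oo}{\otimes}
\newcommand{\ca}{\mathscr{A}}
\newcommand{\cb}{\mathscr{B}}
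\newcommand{\cc}{\mathscr{C}}
\newcommand{\cd}{\mathscr{D}}
\newcommand{\cg}{\mathscr{G}}
\newcommand{\ch}{\mathscr{H}}
\newcommand{\ck}{\mathscr{K}}
\newcommand{\cl}{\mathscr{L}}
\newcommand{\cn}{\mathscr{N}}
\newcommand{\co}{\mathscr{O}}
\newcommand{\cp}{\mathscr{P}}
\newcommand{\ct}{\mathscr{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\HHom}{\mathscr{H}\mathrm{om}}
\newcommand{\EExt}{\mathscr{E}\mathrm{xt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\smd}{smd}
\DeclareMathOperator{\cop}{coprod}
\DeclareMathOperator{\Tow}{Tow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Factoring through bounded {\it t}--structures]
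{Functors on perfect complexes which factor through a bounded {\it t}--structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neeman proved that a finite-dimensional, noetherian scheme $X$ is regular
if its category of perfect complexes has a bounded \tstr. We show that the
\tstr\ may live on a different category. For any morphism $f:Y\to X$ of
noetherian schemes, of finite Tor-dimension, the pullback of perfect
complexes factors through a category with a bounded \tstr\ if and only if
$f(Y)$ consists of regular points. In particular the perfect complexes on a
singular noetherian scheme are never a retract, or a semiorthogonal
component, of such a category. The results hold with supports and in
any dimension.

We also show that boundedness cannot be relaxed to non-degeneracy, even
for normal projective surfaces.
\end{abstract}

\subjclass[2020]{Primary 14F08, secondary 18G80, 13D09}
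\keywords{Perfect complexes, bounded {\it t}--structures, regularity}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A \tstr\ on a triangulated category $\ct$, in the sense of \cite{BBD}, is
\emph{bounded} when $\ct$ is the union of the subcategories
$\ct^{\geq-n}\cap\ct^{\leq n}$. Antieau, Gepner and Heller \cite{AGH}
discovered that a small stable infinity category with a bounded \tstr\ has
$K_{-1}=0$. This led them to conjecture that the perfect complexes on a
singular, finite-dimensional, noetherian scheme $X$ never carry one. Neeman
\cite[Theorem~0.1]{Ne24} proved the conjecture with supports: for $X$
noetherian and finite-dimensional, and $Z\subset X$ closed, the category
$\dperfs ZX$ of perfect complexes supported on $Z$ has a bounded \tstr\
exactly when every point of $Z$ is a regular point of $X$.

In one respect the $K$-theoretic obstruction says more than this theorem.
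It is functorial: if $K_{-1}(X)\neq0$, then the stable infinity category of
perfect complexes is not even a retract of one with a bounded \tstr.
Neeman's theorem does not exclude such retractions, as there is no general
way of passing a bounded \tstr\ to a retract. Already for semiorthogonal
components this is a delicate matter, see Kuznetsov, Liu and Perry
\cite{KLP}. Our main result is a functorial form of Neeman's theorem.

\begin{theorem}\label{Tmain}
Let $f:Y\to X$ be a morphism of finite Tor-dimension between noetherian
schemes, and let $Z\subset X$ be closed. The following are equivalent.
\be
\item Every point of $Z\cap f(Y)$ is a regular point of $X$.
\item The functor $\mathbf{L}f^*:\dperfs ZX\to\dperf Y$ is isomorphic to a
composite of exact functors
\[
\dperfs ZX\stackrel\Phi\longrightarrow\cc\stackrel\Psi\longrightarrow\dperf Y,
\]
where $\cc$ is a triangulated category with a bounded \tstr.
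\item There are a triangulated category $\cc$ with a bounded \tstr, and
exact functors $\Phi:\dperfs ZX\to\cc$ and $\Psi:\cc\to\dperf Y$, such that
$\mathbf{L}f^*E$ is a direct summand of $\Psi\Phi(E)$ for every object $E$.
\ee
\end{theorem}

The schemes may be infinite-dimensional and non-separated. Neither $\cc$
nor the functors need have enhancements, and the splittings in (iii) need
not be natural in $E$. The implication from (i) to (ii) is easy, with
$\cc=\dcohs Z(X)$; the content is that (iii) implies (i). Some hypothesis on
$f$ is necessary, since (ii) holds whenever $Y$ is regular.

Taking $f$ to be the identity gives

\begin{corollary}\label{Cmain}
Let $X$ be a noetherian scheme and $Z\subset X$ a closed subset. The
following are equivalent.
\be
\item Every point of $Z$ is a regular point of $X$.
\item $\dperfs ZX$ has a bounded \tstr.
\item $\dperfs ZX$ is a retract, by exact functors, of a triangulated
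category with a bounded \tstr.
\item $\dperfs ZX$ is a semiorthogonal component of such a category.
\item There is a faithful exact functor from $\dperfs ZX$ to such a
category, having a left or a right adjoint.
\ee
\end{corollary}

Neeman's theorem is the equivalence of (i) and (ii) for finite-dimensional
$X$. At the other extreme we may take $Y=\Spec\co_{X,x}$ in
Theorem~\ref{Tmain}. We find that a point $x$, closed or not, is regular if
and only if the stalk functor $\dperf X\to\dperf{\co_{X,x}}$ factors through
a category with a bounded \tstr.

One might also hope to weaken the word ``bounded''. Recall that a \tstr\ is
\emph{non-degenerate} if $\bigcap_n\ct^{\leq n}=\bigcap_n\ct^{\geq n}=0$,
so that its cohomology functors detect nonzero objects. It is \emph{bounded
below} if $\ct=\bigcup_n\ct^{\geq n}$, and \emph{bounded above} if
$\ct=\bigcup_n\ct^{\leq n}$. Our second theorem says that non-degeneracy
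does not suffice, even together with half of boundedness.

\begin{theorem}\label{Tsurface}
There is a singular, normal, projective, rational surface $X$ over
$\mathbb C$ such that $\dperf X$ has a non-degenerate \tstr\ which is bounded
below, and a non-degenerate \tstr\ which is bounded above.
\end{theorem}

The proof of Theorem~\ref{Tmain} rests on what we call \emph{sparse towers}.
Given a finite set $\cg$ of objects, these are the iterated extensions whose
$t$-th layer is a finite direct sum of objects of $\T^{2t}\cg$. There are
two steps.
\be
\item In a category with a bounded \tstr, all sparse towers on $\cg$,
however tall, can be rebuilt from shifts of finitely many objects with a
fixed number of cones. This is Lemma~\ref{Lkey}.
\item At a singular point of $X$ there are sparse towers of perfect
complexes for which no such bound exists, even up to direct summands.
This is Theorem~\ref{Ttowers} combined with Lemma~\ref{Lregular}.
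\ee
At a closed point the towers of step (ii) are easy to write down, and this
case is enough for Corollary~\ref{Cmain}. Thus Sections~\ref{Snot}
to~\ref{Sproof} contain, in particular, a short new proof of Neeman's
theorem. Points which are not closed take more work, and occupy
Section~\ref{Stowers}. Theorem~\ref{Tsurface} is proved in
Section~\ref{Ssurface}, which can be read on its own.

\begin{remark}
In \cite[Remark~0.2]{Ne24} Neeman asks for obstructions to bounded \tstr s
other than negative $K$-theory. Step (i) provides one. It makes sense in
every triangulated category and, like $K_{-1}$, it applies to retracts.
\end{remark}

We end with the earlier work. The affine case of the conjecture of
\cite{AGH} is due to Smith \cite{Sm}. The closest generalization of Neeman's
theorem that we know is by Biswas, Chen, Manali Rahul, Parker and Zheng
\cite{BCRPZ}. They show that a singularity category obstructs bounded
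\tstr s, provided a certain finitistic dimension is finite; for schemes this
replaces finite Krull dimension by finite finitistic dimension of the rings
in an affine cover \cite[Corollary~1.8]{BCRPZ}. There are further
classification and non-existence results for schemes in \cite{CLMP}, an
extension to algebraic stacks in \cite{DLMP}, and a version for strongly
bounded objects in \cite{CCZ}. In all of these the \tstr\ is given on the
category under study, or on a category of complexes containing it. The idea
of detecting regularity by counting cones is well established, see Rouquier
\cite{Ro}, Avramov, Buchweitz, Iyengar and Miller \cite{ABIM}, and Neeman
\cite{Ne21}. What we add is that a bounded \tstr\ bounds this count on
sparse towers, and that sparse towers see every singular point.

\section{Notational conventions}\label{Snot}

We write $\T$ for the suspension, and index complexes and \tstr s
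cohomologically. The truncations of $G$ are $G^{\leq a}$ and $G^{\geq a}$,
and $H^j(G)$ is its cohomology in the heart. Tensor products of complexes
are derived. Classes of objects are taken up to isomorphism.

If $\ca$ and $\cb$ are classes of objects in a triangulated category, then
$\ca\star\cb$ consists of the $E$ admitting a triangle $A\to E\to B\to\T A$
with $A\in\ca$ and $B\in\cb$. The operation $\star$ is associative. We write
$\add(\ca)$ for the finite direct sums of objects of $\ca$, including $0$,
and $\smd(\ca)$ for the direct summands of objects of $\ca$. As in
\cite{Ne21} we put
\[
\cop_c(\ca)=\add(\ca)\star\cdots\star\add(\ca)\qquad(c\text{ factors}),
\]
with $\cop_0(\ca)=\{0\}$. Finally $\T^*\ca$ is the class of all shifts of
objects of $\ca$.

\begin{reminder}\label{Rstar}
We use the following elementary rules.
\be
\item $\smd(\ca)\star\smd(\cb)\subset\smd(\ca\star\cb)$. To see this, add
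the complementary summands to the triangle.
\item If $\Hom(\cb,\T\ca)=0$, then every object of $\ca\star\cb$ is a direct
sum $A\oplus B$. In particular $\ca\star\cb\subset\cb\star\ca$.
\item The class $\cop_c(\ca)$ is closed under finite direct sums. Hence
$\cop_b(\cop_c(\ca))=\cop_{bc}(\ca)$, and for classes of complexes
$\cop_b(\ca)\oo\cop_c(\cb)\subset\cop_{bc}(\ca\oo\cb)$.
\ee
\end{reminder}

\begin{defin}
Let $\cg$ be a finite set of objects in a triangulated category. For
$s\geq0$ put
\[
\Tow_s(\cg)=\add(\cg)\star\T^2\add(\cg)\star\cdots\star\T^{2s}\add(\cg).
\]
The objects of $\Tow(\cg)=\bigcup_s\Tow_s(\cg)$ are the \emph{sparse towers}
on $\cg$.
\end{defin}

Any exact functor $\Phi$ takes $\Tow(\cg)$ into $\Tow(\Phi\cg)$, and
$\cop_c(\ca)$ into $\cop_c(\Phi\ca)$.

\section{A reminder of ghost maps and of localization}\label{Srem}

\begin{reminder}\label{Rghost}
Let $S$ be a ring. A morphism in $\D(S)$ is a \emph{ghost} if it induces
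zero on cohomology. The ghost lemma, which goes back to Kelly \cite{Ke},
says: if $E\in\smd\big(\cop_M(\T^*S)\big)$, and $F_0\to F_1\to\cdots\to F_M$
are $M$ ghosts, then for every morphism $E\to F_0$ the composite $E\to F_M$
vanishes.
\end{reminder}

The rest of this section is needed only in Section~\ref{Stowers}.

\begin{reminder}\label{Rloc}
Let $X$ be a quasicompact, quasiseparated scheme, $U\subset X$ a
quasicompact open subset, and $W\subset X$ a closed subset with quasicompact
complement. By Thomason and Trobaugh \cite[5.2.2--5.2.4]{TT}, see also
\cite[Theorem~2.1]{Ne92}, restriction induces a fully faithful functor
\[
\dperfs WX/\dperfs{W-U}X\longrightarrow\dperfs{W\cap U}U,
\]
whose essential image contains $E\oplus\T E$ for every object $E$ of the
target.
\end{reminder}

The next fact is a well-known form of Mayer--Vietoris.

\begin{lemma}\label{LMV}
Let $X=V_1\cup\cdots\cup V_r$ be an open cover of a scheme, and let
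$\varphi_i:E_{i-1}\to E_i$ be morphisms in the derived category of
$\co_X$--modules, with $\varphi_i|_{V_i}=0$. Then
$\varphi_r\cdots\varphi_1=0$.
\end{lemma}

\begin{proof}
By induction we may assume $r=2$. Let $j_i:V_i\to X$ be the inclusions, and
form the triangle $\Gamma\to E_1\to\mathbf{R}j_{1*}j_1^*E_1\to\T\Gamma$. As
$j_1^*\varphi_1=0$, the map $\varphi_1$ factors through $\Gamma$. The complex
$\Gamma$ is acyclic on $V_1\supset X-V_2$, hence
$\Gamma\cong j_{2!}j_2^*\Gamma$. So a morphism out of $\Gamma$ vanishes if it
vanishes on $V_2$, and this applies to $\Gamma\to E_1\to E_2$.
\end{proof}

\section{The proof of Theorem~\ref{Tmain}}\label{Sproof}

We first introduce the complexes which will detect singularities.

\begin{construction}\label{CK}
Let $(R,\fm,k)$ be a noetherian local ring. Let $K$ be the Koszul complex on
$e$ generators of $\fm$, placed in degrees $-e,\ldots,0$. Let $P$ be the
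minimal free resolution of $k$, with $P_i$ in degree $-i$. For
$0\leq p\leq q\leq\infty$ let $P_{p,q}$ be the brutal truncation of $P$ which
keeps the terms $P_i$ with $p\leq i<q$, and put
\[
K_{p,q}=P_{p,q}\oo_RK.
\]
For $p\leq q\leq r$ there is a triangle
$K_{p,q}\to K_{p,r}\to K_{q,r}\to\T K_{p,q}$.

Every element of $\fm$ acts null-homotopically on $K$, and the differentials
of $P$ are matrices over $\fm$. Therefore $P_{p+1}\oo K\to P_p\oo K$
vanishes in $\D(R)$, and its shifted cone $K_{p,p+2}$ lies in
$\T^p\add\{K,\T K\}$. It follows that, for all $p,s\geq0$,
\begin{equation}\label{Etower}
\T^{-p}K_{p,p+2s+2}\in\Tow_s\{K,\T K\}.
\end{equation}
\end{construction}

We need these towers on the scheme, and not just on its local ring. The
following will be proved in Section~\ref{Stowers}.

\begin{theorem}\label{Ttowers}
Let $X$ be a quasicompact, quasiseparated scheme, and $Z\subset X$ a closed
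subset with quasicompact complement. Let $x\in Z$ be a point whose local ring
$R=\co_{X,x}$ is noetherian. Then there is a finite set $\cg\subset\dperfs ZX$
such that, for infinitely many $n$, the complex $K_{0,n}$ is a direct summand
of the stalk at $x$ of an object of $\Tow(\cg)$.
\end{theorem}

\begin{remark}
If $X$ is noetherian and $x$ is closed there is nothing left to prove. The
stalk functor identifies $\dperfs{\{x\}}X$ with $\dperfs{\{\fm\}}{\Spec R}$,
and by \eqref{Etower} we may take $\cg=\{K,\T K\}$. Since a closed subset
containing a singular point contains a singular closed point, this case
suffices when $f$ is the identity.
\end{remark}

The only place where the \tstr\ enters is the next lemma.

\begin{lemma}\label{Lkey}
Let $\cc$ be a triangulated category with a \tstr, and let $\cg$ be a finite
set of objects in $\cc^{\geq a}\cap\cc^{\leq b}$. Put
\[
\ch_s=\big\{\T^{2t-j}H^j(G)\ \big|\ G\in\cg,\ \ a\leq j\leq b,\ \ 0\leq t\leq s\big\}.
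\]
Then $\Tow_s(\cg)\subset\cop_{b-a+1}(\ch_s)$ for every $s\geq0$.
\end{lemma}

\begin{proof}
We use induction on $b-a$. If $b=a-1$ then all objects of $\cg$ vanish and
the assertion is trivial. Suppose $b\geq a$. Put
$\cg'=\{G^{\geq a+1}\mid G\in\cg\}$, and
\[
\ca_t=\T^{2t}\add\{G^{\leq a}\mid G\in\cg\},\qquad\cb_t=\T^{2t}\add(\cg').
\]
Here $G^{\leq a}=\T^{-a}H^a(G)$. The truncation triangles give
\[
\Tow_s(\cg)\subset\ca_0\star\cb_0\star\ca_1\star\cb_1\star\cdots\star\ca_s\star\cb_s.
\]
Let $u<t$. Then $\ca_t\subset\cc^{\leq a-2t}$, while $\T\ca_u$ and $\T\cb_u$
are contained in $\cc^{\geq a-2u-1}\subset\cc^{\geq a-2t+1}$. Hence
\[
\Hom(\ca_t,\T\cb_u)=0=\Hom(\ca_t,\T\ca_u).
\]
By Reminder~\ref{Rstar}(ii), the first vanishing lets us move each $\ca_t$ to
the left of all the $\cb_u$ with $u<t$. Thus
\[
\Tow_s(\cg)\subset(\ca_0\star\cdots\star\ca_s)\star\Tow_s(\cg').
\]
The second vanishing shows that all the extensions in
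$\ca_0\star\cdots\star\ca_s$ split, so that this class is contained in
$\add(\ch_s)$. And $\Tow_s(\cg')\subset\cop_{b-a}(\ch_s)$ by induction.
\end{proof}

A bound of this kind, for the complexes $K_{0,n}$, forces regularity.

\begin{lemma}\label{Lregular}
With the notation of Construction~\ref{CK}, let $R\to S$ be a local
homomorphism of local rings, with $S$ of finite flat dimension over $R$.
Suppose there is an integer $M$ such that
$K_{0,n}\oo_RS\in\smd\big(\cop_M(\T^*S)\big)$ for infinitely many $n$. Then
$R$ is regular.
\end{lemma}

\begin{proof}
Let $d$ be the flat dimension of $S$ and put $h=d+e+1$. The complex
$P_{p,\infty}$ has cohomology only in degree $-p$. Hence $K_{p,\infty}\oo_RS$
has cohomology only in degrees $i$ with $-p-h<i\leq-p$, and the projection
$K_{p,\infty}\oo_RS\to K_{p+h,\infty}\oo_RS$ is a ghost for degree reasons.

Choose $n>Mh$ as in the hypothesis. By Reminder~\ref{Rghost} the composite
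\[
K_{0,n}\oo_RS\longrightarrow K_{0,\infty}\oo_RS\longrightarrow K_{Mh,\infty}\oo_RS
\]
vanishes in $\D(S)$. Now tensor with the residue field $\ell$ of $S$. The
homomorphism being local, all the differentials become zero, and so the
resulting cochain map must itself be zero. But one of its components is the
identity of $P_{Mh}\oo_R\ell$. Therefore $P_{Mh}=0$. Thus $k$ has finite
projective dimension, and $R$ is regular by the theorem of Auslander,
Buchsbaum and Serre.
\end{proof}

Putting the pieces together, we obtain a pointwise statement which does not
require $X$ to be noetherian.

\begin{theorem}\label{Tlocal}
Let $x\in Z\subset X$ and $R=\co_{X,x}$ be as in Theorem~\ref{Ttowers}, and
let $R\to S$ be a local homomorphism of finite flat dimension. Let $\cc$ be a
triangulated category with a bounded \tstr, and let $\Phi:\dperfs ZX\to\cc$
and $\Psi:\cc\to\dperf S$ be exact functors. If $E_x\oo_RS$ is a direct
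summand of $\Psi\Phi(E)$ for every $E$, then $R$ is regular.
\end{theorem}

\begin{proof}
Choose $\cg$ as in Theorem~\ref{Ttowers}. The finite set $\Phi\cg$ lies in
$\cc^{\geq a}\cap\cc^{\leq b}$ for some $a\leq b$. With $N=b-a+1$,
Lemma~\ref{Lkey} provides a finite set $\ch\subset\cc$ such that
\[
\Phi\Tow(\cg)\subset\Tow(\Phi\cg)\subset\cop_N(\T^*\ch).
\]
The finitely many objects of $\Psi\ch$ are represented by bounded complexes
of finite free $S$--modules, so they lie in $\cop_{N'}(\T^*S)$ for some $N'$.
Hence $\Psi\Phi\Tow(\cg)\subset\cop_{NN'}(\T^*S)$. For infinitely many $n$
there is an $E\in\Tow(\cg)$ such that $K_{0,n}\oo_RS$ is a summand of
$E_x\oo_RS$, and hence of $\Psi\Phi(E)$. Now apply Lemma~\ref{Lregular} with
$M=NN'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Assume (i). Let $\cc=\dcohs Z(X)$ be the category of bounded complexes with
coherent cohomology supported on $Z$, with its standard \tstr. For $F\in\cc$
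the complex $\mathbf{L}f^*F$ has bounded, coherent cohomology. If $y\in Y$
then $F_{f(y)}$ is perfect, because either it is zero or $\co_{X,f(y)}$ is
regular. So all the stalks of $\mathbf{L}f^*F$ are perfect, which makes
$\mathbf{L}f^*F$ perfect. Thus (ii) holds, with $\Phi$ the inclusion and
$\Psi=\mathbf{L}f^*$.

Clearly (ii) implies (iii). Assume (iii), and let $y\in Y$ be a point with
$x=f(y)\in Z$. Apply Theorem~\ref{Tlocal} with $S=\co_{Y,y}$, after composing
$\Psi$ with the stalk functor at $y$. It says that $x$ is regular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cmain}]
If (i) holds then $\dperfs ZX=\dcohs Z(X)$, giving (ii), and (ii) trivially
implies (iii), (iv) and (v). It remains to see that each of these implies
condition (iii) of Theorem~\ref{Tmain}, for $f$ the identity. This is obvious
for (iii), and a semiorthogonal component is a retract by means of its
projection functor. In case (v) let $\Phi$ be the functor and $\Psi$ its
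adjoint, which is also exact. Since $\Phi$ is faithful, the unit
$E\to\Psi\Phi E$ is a monomorphism if $\Psi$ is a right adjoint, and the
counit $\Psi\Phi E\to E$ is an epimorphism if $\Psi$ is a left adjoint.
Monomorphisms and epimorphisms in a triangulated category split.
\end{proof}

\section{Sparse towers at a point which need not be closed}\label{Stowers}

In this section we prove Theorem~\ref{Ttowers}. The difficulty is that the
attaching maps of the towers \eqref{Etower} are defined only near $x$, and
extending them over $X$ changes the layers. We will show that each layer can
be replaced by a bounded number of layers, drawn from a fixed finite set.
This makes the tower too dense. To make room we first thin out the local
towers, and the point of the next lemma is that $c$ does not depend on $n$.

\begin{lemma}\label{Lblocks}
With the notation of Construction~\ref{CK}, put $c=e+2$. For every even $n>0$
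there is a finite set $\ck$, of complexes of the form $\T^iK_{0,q}$ with
$q<\infty$, such that
\[
\T^{-p}K_{p,p+n}\in\smd\big(\cop_c(\ck)\big)\qquad\text{for all }p\geq0.
\]
\end{lemma}

\begin{proof}
Put $B=\T^{-p}K_{p,p+n}$ and $\cn=\{\T^ik\mid0\leq i\leq n+e\}$. The
cohomology modules of $K$ and $\T K$ are finite-dimensional $k$--vector
spaces, in degrees $-e-1,\ldots,0$. So \eqref{Etower} and Lemma~\ref{Lkey},
applied to the standard \tstr\ on $\D(R)$, give $B\in\cop_c(\cn)$.

Next we replace $k$ by truncated resolutions, using an argument in the style
of Bondal and Van den Bergh \cite[Section~2.2]{BV}. We claim:
\begin{quote}
For all $j,N\geq1$ there is a finite set $\cp(j,N)$, of complexes
$\T^iP_{0,q}$ with $q<\infty$, such that every $F\in\cop_j(\cn)$ receives a
map from an object of $\cop_j(\cp(j,N))$ with cone in $\D(R)^{\leq-N}$.
\end{quote}
For $j=1$ take $\cp(1,N)=\{\T^iP_{0,N}\mid0\leq i\leq n+e\}$. For $j>1$ put
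$N'=N+n+e$ and $\cp(j,N)=\cp(j-1,N')\cup\cp(1,N)$. Given $F$, choose a
triangle $F'\to F\to F''\to\T F'$ with $F'\in\cop_{j-1}(\cn)$ and
$F''\in\add(\cn)$. Let $E'\to F'$ and $E''\to F''$ be the maps provided by
the cases $(j-1,N')$ and $(1,N)$. The complex $\T^{-1}E''$ consists of free
modules in degrees $>-N'$, hence has no nonzero maps to $\D(R)^{\leq-N'}$.
Therefore $\T^{-1}E''\to\T^{-1}F''\to F'$ lifts to $E'$. Completing the
resulting square to a $3\times3$ diagram of triangles, we obtain a map
$E\to F$ with $E\in\{E'\}\star\{E''\}$, whose cone is an extension of the two
given cones. This proves the claim.

Apply the claim to $F=B$, with $j=c$ and $N=n+e$, and write $\cp=\cp(c,n+e)$.
Since $B$ consists of free modules in degrees $>-N$, the map $E\to B$ is a
split epimorphism. Hence $B\oo K\in\smd\big(\cop_c(\cp\oo K)\big)$. Finally
every $a\in\fm$ acts as zero on $B\in\D(R)$, so tensoring $B$ with the Koszul
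complex on $a$ yields $B\oplus\T B$. By iteration $B$ is a summand of
$B\oo K$, and we may take $\ck=\cp\oo K$.
\end{proof}

\begin{notation}\label{Nglobal}
For the rest of the section $x\in Z\subset X$ and $R$ are as in
Theorem~\ref{Ttowers}. Every open set meeting $\overline{\{x\}}$ contains
$x$. We may therefore cover $\overline{\{x\}}$ by affine open sets
$U_1,\ldots,U_r$, all containing $x$. The closed set $X-\bigcup U_i$ is
quasicompact, hence lies in a quasicompact open set $V$ disjoint from
$\overline{\{x\}}$. Then $W=Z-V$ is closed with quasicompact complement, and
\[
x\in W\subset Z\cap(U_1\cup\cdots\cup U_r).
\]
We put $U=U_1=\Spec A$, and write $\fp\subset A$ for the prime ideal of $x$.
\end{notation}

The following lemma says that denominators can be cleared at a bounded cost.
It is a pointwise substitute for a uniform bound, on pushforwards along open
immersions, which Neeman \cite{Ne21} proved for separated schemes. The
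complexes $T_i$ in the proof imitate the presentation of $\co(-m-1)$ on
$\mathbb P^1$ as the kernel of $\co(-1)^{m+1}\to\co^m$.

\begin{lemma}\label{Ldenom}
Put $\alpha=2^r$. There is a finite set $\cd\subset\dperf X$ with the
following property. For every $N\in\dperfs{W-U}X$ there is a morphism
$t:T\to\co_X$, with $T\in\cop_\alpha(\cd)$, such that $t_x$ is an isomorphism
and $t\oo N:T\oo N\to N$ is zero.
\end{lemma}

\begin{proof}
For each $i$ choose $g_i\in\Gamma(U_i,\co_X)$ whose non-vanishing locus
$D(g_i)$ satisfies $x\in D(g_i)\subset U\cap U_i$. By Reminder~\ref{Rloc},
without supports, the endomorphism $g_i$ of $\co_{U_i}$ is a fraction. That
is, there are $J_i\in\dperf X$ and maps $a_i,b_i:J_i\to\co_X$ such that, on
$U_i$, the map $a_i$ is invertible and $b_i=g_ia_i$. Define
\[
\cd=\big\{D_1\oo\cdots\oo D_r\ \big|\ D_i\in\{\T^{-1}\co_X,J_i\}\big\}.
\]

Now let $N$ be given. The perfect complex $N|_{U_i}$ is acyclic on $D(g_i)$,
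so $\End(N|_{U_i})[1/g_i]=0$. Choose $m\geq1$ such that $g_i^m$ acts as zero
on $N|_{U_i}$ for every $i$. Form triangles
\[
T_i\longrightarrow J_i^{\oplus(m+1)}\stackrel{\delta_i}\longrightarrow
\co_X^{\oplus m}\longrightarrow\T T_i,
\]
where $\delta_i$ is the matrix
$(z_0,\ldots,z_m)\mapsto(a_iz_j-b_iz_{j-1})_{1\leq j\leq m}$. Let
$t_i:T_i\to\co_X$ be the composite of $T_i\to J_i^{\oplus(m+1)}$ with
$(z_0,\ldots,z_m)\mapsto a_iz_m$.

On $U_i$ we use $a_i$ to identify $J_i$ with $\co_{U_i}$. Then $\delta_i$
becomes a split surjection, whose kernel is freely generated by
$(1,g_i,\ldots,g_i^m)$. Hence $t_i|_{U_i}$ is isomorphic to
$g_i^m:\co_{U_i}\to\co_{U_i}$. In particular $t_i$ is invertible at $x$, and
$t_i\oo N$ vanishes on $U_i$.

Put $T=T_1\oo\cdots\oo T_r$ and $t=t_1\oo\cdots\oo t_r$. Then $t_x$ is
invertible. Since $T_i\in\cop_2\{\T^{-1}\co_X,J_i\}$ we have
$T\in\cop_\alpha(\cd)$. The map $t\oo N$ is the composite of the $r$ maps
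\[
t_i\oo\mathrm{id}:\ T_i\oo T_{i+1}\oo\cdots\oo T_r\oo N\longrightarrow
T_{i+1}\oo\cdots\oo T_r\oo N,
\]
the $i$-th of which vanishes on $U_i$, followed by the identity of $N$, which
vanishes on $X-W$. These open sets cover $X$, so $t\oo N=0$ by
Lemma~\ref{LMV}.
\end{proof}

\begin{lemma}\label{Llift}
Let $Q,L\in\dperfs WX$. Every object of $\{Q_x\}\star\{L_x\}\subset\D(R)$ is
the stalk of an object of $\{Q\}\star\cop_\alpha(\cd\oo L)$.
\end{lemma}

\begin{proof}
The given object is the fiber of a map $\varphi:L_x\to\T Q_x$. We have
\[
\Hom(L_x,\T Q_x)=\Hom(L|_U,\T Q|_U)_\fp.
\]
So after multiplying $\varphi$ by a unit of $R$, which does not change the
fiber, we may assume that it is defined on $U$. By Reminder~\ref{Rloc} it is
then represented by a fraction
\[
L\stackrel\rho\longleftarrow L'\stackrel\psi\longrightarrow\T Q
\]
in $\dperfs WX$, where the cone $N$ of $\rho$ is supported on $W-U$. Choose
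$t:T\to\co_X$ for this $N$, as in Lemma~\ref{Ldenom}. The composite
$T\oo L\to L\to N$ factors through $t\oo N=0$. Hence $t\oo L=\rho\lambda$ for
some $\lambda:T\oo L\to L'$. The stalk of $\psi\lambda:T\oo L\to\T Q$ is the
composite of $\varphi$ with the isomorphism $(t\oo L)_x$. Thus the fiber of
$\psi\lambda$ has the required stalk, and it lies in
$\{Q\}\star\{T\oo L\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttowers}]
Let $c$ and $\alpha$ be as in Lemmas~\ref{Lblocks} and~\ref{Ldenom}. Put
$d=c\alpha$ and $n=2d$, and let $\ck$ be the set which Lemma~\ref{Lblocks}
provides for this $n$.

Each $E\in\ck$ is a summand of the stalk of an object of $\dperfs WX$.
Indeed, after clearing denominators $E$ is the localization of a bounded
complex of finite free $A$--modules. Tensor this complex with the Koszul
complex on finitely many equations for $W\cap U$. The result $E'$ is supported
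on $W\cap U$. The equations lie in $\fp$ and act as zero on $E$, so $E$ is a
summand of $E'_x$. And $E'\oplus\T E'$ extends to an object of $\dperfs WX$,
by Reminder~\ref{Rloc}. We may thus choose a finite set
$\cl\subset\dperfs WX$ whose set of stalks $\cl_x$ satisfies
$\ck\subset\smd(\cl_x)$.

Let $s\geq0$. The complex $K_{0,n(s+1)}$ is an iterated extension of the
$K_{nq,nq+n}$ with $0\leq q\leq s$. By Lemma~\ref{Lblocks} and
Reminder~\ref{Rstar}(i) it is a summand of an object
\[
F\in\cop_c(\cl_x)\star\T^n\cop_c(\cl_x)\star\cdots\star\T^{ns}\cop_c(\cl_x).
\]
This $F$ is obtained from $0$ by $c(s+1)$ successive extensions, each by the
stalk of an object of some $\T^{nq}\add(\cl)$. We lift them one at a time by
Lemma~\ref{Llift}. The outcome is that $F$ is the stalk of an object
\[
\widetilde F\in\cop_d(\cd\oo\cl)\star\T^{2d}\cop_d(\cd\oo\cl)\star\cdots
\star\T^{2ds}\cop_d(\cd\oo\cl).
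\]
Now put
\[
\cg=\bigcup_{0\leq i<d}\T^{-2i}(\cd\oo\cl).
\]
This is a finite subset of $\dperfs WX\subset\dperfs ZX$, independent of $s$.
The product containing $\widetilde F$ has $d(s+1)$ layers, which we number
from $0$. Layer number $dq+i$, with $0\leq i<d$, is
\[
\T^{2dq}\add(\cd\oo\cl)\subset\T^{2(dq+i)}\add(\cg).
\]
Hence $\widetilde F\in\Tow(\cg)$, as required.
\end{proof}

\section{A non-degenerate \tstr\ on a singular surface}\label{Ssurface}

In this section we prove Theorem~\ref{Tsurface}. Throughout $k=\mathbb C$. We
write $\Hom^i(A,B)=\Hom(A,\T^iB)$, and $\Hom^*(A,B)$ for the direct sum of
these spaces. The \tstr\ comes from a familiar construction, compare Keller
and Nicol\'as \cite{KN}. We include the proof because our objects will not
generate the category.

\begin{lemma}\label{Lt}
Let $\ct$ be a $k$--linear triangulated category in which all the
$\Hom^*(A,B)$ are finite-dimensional. Let $S_0,\ldots,S_n$ be objects such
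that
\be
\item $\End(S_a)=k$, and $\Hom^i(S_a,S_a)=0$ for $i<0$ and for $i=1$;
\item $\Hom^*(S_a,S_b)=0$ for $a>b$;
\item if $\Hom^*(S_a,B)=0$ for all $a$, then $B=0$.
\ee
Then $\ct$ has a non-degenerate \tstr\ which is bounded below.
\end{lemma}

\begin{proof}
Replacing $S_a$ by $\T^{-aN}S_a$ with $N\gg0$, we may assume that
$\Hom^i(S_a,S_b)=0$ whenever $a\neq b$ and $i\leq1$. Let $\ct^{\leq0}$ be the
closure under extensions of $0$ and the $\T^iS_a$ with $i\geq0$. Let
$\ct^{\geq1}$ consist of the $B$ with $\Hom^i(S_a,B)=0$ for all $a$ and all
$i\leq0$. The only axiom needing proof is that
$\ct=\ct^{\leq0}\star\ct^{\geq1}$.

Suppose $B\notin\ct^{\geq1}$. Let $i\leq0$ be minimal such that some
$V_a=\Hom^i(S_a,B)$ is nonzero, and let $B'$ be the cone of the evaluation
map $C=\bigoplus_aV_a\oo\T^{-i}S_a\to B$. The group $\Hom^j(S_b,C)$ vanishes
for $j<i$ and for $j=i+1$, and for $j=i$ it maps isomorphically to $V_b$.
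Hence $\Hom^j(S_b,B')=0$ for all $j\leq i$. As $C\in\ct^{\leq0}$, finitely
many repetitions give $B\in\ct^{\leq0}\star\ct^{\geq1}$.

By finite-dimensionality the \tstr\ is bounded below, and this implies
$\bigcap_j\ct^{\leq j}=0$. Condition (iii) says that
$\bigcap_j\ct^{\geq j}=0$.
\end{proof}

\begin{reminder}\label{RY}
Let $Y=\mathbb P(1,1,3)=\Proj k[u,v,w]$, with $u,v,w$ of degrees $1,1,3$.
This is the cone over the twisted cubic. It is a normal, rational surface,
whose only singular point is the vertex $p=\{u=v=0\}$. The following facts
are standard, see \cite{Do}. The sheaves $\co(a)$ are reflexive, they are
invertible away from $p$, and $\HHom(\co(a),\co(b))=\co(b-a)$. The sheaf
$L=\co(3)$ is invertible and ample, and $\co(-5)$ is the dualizing sheaf. The
space $H^0(\co(a))$ consists of the forms of degree $a$, while
$H^1(\co(a))=0$ and $H^2(\co(a))=H^0(\co(-5-a))^*$.
\end{reminder}

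Put $M=\co(-1)$. The vector bundle in the next lemma is known from the work
of Kawamata \cite{Ka} and of Karmazyn, Kuznetsov and Shinder \cite{KKS}. We
prove the properties we use.

\begin{lemma}\label{LE}
There is an exact sequence $0\to M^{\oplus2}\to E\to M\to0$ on $Y$, with $E$
locally free, such that:
\be
\item $\Hom^*(E,E)$ is concentrated in degree $0$, where it is the algebra
$\Lambda=k\oplus J$ with $\dim J=2$ and $J^2=0$. The images of the elements
of $J$ span $M^{\oplus2}\subset E$.
\item $(\co,L)$ is an exceptional pair, and $\Hom^*(\co,E)=\Hom^*(L,E)=0$.
\item $E$, $\co$ and $L$ generate $\dperf Y$ as a thick subcategory.
\ee
\end{lemma}

\begin{proof}
Let $R_a\subset k[u,v]$ be the span of the monomials of degree congruent to
$a$ modulo $3$. The chart $w\neq0$ is $\Spec R_0$, and on it $\co(a)$
corresponds to $R_a$; thus $M$ corresponds to $R_2$. Let $\fn\subset R_0$ be
the ideal of $p$. The linear resolution of the ideal $(u,v)^2$ yields an exact
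sequence
\[
0\longrightarrow R_2^{\oplus2}\longrightarrow R_0^{\oplus3}\longrightarrow
R_2\longrightarrow0.
\]
The sheaf $\EExt^1(M,M)$ is supported at $p$, and $H^2(\HHom(M,M))=0$. So this
sequence is the restriction of a global extension
$0\to M^{\oplus2}\to E\to M\to0$, and $E$ is locally free of rank $3$.

The module $\Ext^1(R_2,R_2)$ is the cokernel of
$\Hom(R_0^{\oplus3},R_2)\to\Hom(R_2^{\oplus2},R_2)=R_0^{\oplus2}$. The
endomorphisms of $R_2$ which factor through a free module form the ideal
$R_1R_2=\fn$. Hence the image of this map lies in $\fn^{\oplus2}$, and the
cokernel is killed by $\fn$. The image is therefore exactly $\fn^{\oplus2}$,
and we obtain an exact sequence
\[
0\longrightarrow\co\longrightarrow\HHom(E,M)\longrightarrow
I_p^{\oplus2}\longrightarrow0.
\]
The ideal sheaf $I_p$ has no cohomology, so $\Hom^*(E,M)$ is one-dimensional,
spanned by the projection. This gives (i), with $J$ the space of composites
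$E\to M\to M^{\oplus2}\to E$. Part (ii) holds because $H^*(\co)=k$, while
$\co(-1)$, $\co(-3)$ and $\co(-4)$ have no cohomology.

For (iii), let $\cl\subset\Dqc(Y)$ be the localizing subcategory generated by
$E$, $\co$ and $L$. It contains $\co(-1)$, which has a resolution
$\cdots\to E^{\oplus4}\to E^{\oplus2}\to E$. The Koszul complex
$\co(a-2)\to\co(a-1)^{\oplus2}\to\co(a)$ on $u,v$ resolves the skyscraper
$k(p)$ if $3$ divides $a$, and is acyclic otherwise. Taking $a=1,2,3$ in turn
shows that $\co(1)$, $\co(2)$ and $k(p)$ lie in $\cl$, and then induction in
both directions shows that every $\co(a)$ does. As $L$ is ample we have
$\cl=\Dqc(Y)$. And compact generators generate the compact objects as a thick
subcategory \cite[Lemma~2.2]{Ne92}.
\end{proof}

\begin{construction}\label{CX}
Let $m$ be a large integer. Choose $m$ distinct points, other than $p$, on
each of the rulings $u=0$ and $v=0$ of the cone $Y$. Choose two more points
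$y,y'\neq p$, on the rulings $u=v$ and $u=-v$ respectively. Let $\pi:X\to Y$
be the blowup of these $r=2m+2$ points, with exceptional curves
$D_1,\ldots,D_r$. Then $X$ is a normal, projective, rational surface with one
singular point. We keep the names $E$, $\co$ and $L$ for the pullbacks to
$X$.

Orlov's blowup formula \cite{Or}, which holds for perfect complexes when the
center is regularly embedded \cite{BS}, gives a semiorthogonal decomposition
\[
\dperf X=\big\langle\,\mathbf{L}\pi^*\dperf Y,\ \co_{D_1},\ldots,\co_{D_r}\big\rangle,
\]
with $\mathbf{L}\pi^*$ fully faithful and the $\co_{D_i}$ exceptional. Let
$\ca$ be the subcategory generated by the exceptional sequence
$(\co,L,\co_{D_1},\ldots,\co_{D_r})$. It is admissible \cite{Bo}. By
Lemma~\ref{LE} its right orthogonal is the thick subcategory generated by
$E$.

The right mutation of $L$ through the $\co_{D_i}$ is, up to shift, the line
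bundle
\[
F=L(-D_1-\cdots-D_r).
\]
Mutating $\co$ and the $\co_{D_i}$ to the right through $F$, we obtain an
exceptional sequence $(F,S_1,\ldots,S_{r+1})$ generating $\ca$.
\end{construction}

It remains to replace the two objects $E$ and $F$ by a single object $S_0$.
Let $\Lambda^*=\Hom_k(\Lambda,k)$ be the injective hull of the
$\Lambda$--module $k$.

\begin{lemma}\label{LH}
If $m$ is large enough, then the $\Lambda$--module $H=\Hom(E,F)$ is
isomorphic to $\Lambda^*$.
\end{lemma}

\begin{proof}
The elements of $H$ are the maps $E\to L$ on $Y$ which vanish at the $r$
chosen points. The reduced rulings are projective lines. Take $m$ larger than
the degrees of all line bundle summands of $E^\vee\oo L$ on the rulings $u=0$
and $v=0$. Then every element of $H$ vanishes along both. It is therefore
divisible by $uv$ away from $p$, hence everywhere by reflexivity. Thus
\[
H\cong\{\psi\in\Hom(E,\co(1))\mid\psi\text{ vanishes at }y\text{ and }y'\}.
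\]
Now $\Hom(M,\co(1))=H^0(\co(2))$ is the three-dimensional space of quadratic
forms in $u,v$. Twisting by $L^{-2}$ and using Serre duality, we have
\[
\Ext^1(M,\co(1))=\Ext^1(\co(-7),\co(-5))=H^1(\co(-7))^*=0.
\]
So $\dim\Hom(E,\co(1))=9$, and $\dim H\geq9-6=3$.

By Lemma~\ref{LE}(i), the socle of $H$ consists of the $\psi$ which factor
through $E\to M$. These are the quadratic forms vanishing at $y$ and $y'$,
that is the multiples of $u^2-v^2$. The socle being one-dimensional, $H$
embeds in the three-dimensional module $\Lambda^*$. Hence $H\cong\Lambda^*$.
\end{proof}

Choose a basis $z_1,z_2$ of $J$. By Lemma~\ref{LH} there is a basis
$\varphi_0,\varphi_1,\varphi_2$ of $H$ with
$\varphi_az_b=\delta_{ab}\varphi_0$ for $a,b\in\{1,2\}$. We define $S_0$ to be
the complex
\[
E\xrightarrow{\ \varphi=(\varphi_1,\varphi_2)\ }F^{\oplus2}
\]
placed in degrees $0$ and $1$.

\begin{lemma}\label{LS}
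We have $\End(S_0)=k$, and $\Hom^i(S_0,S_0)=0$ for $i<0$ and for $i=1$.
\end{lemma}

\begin{proof}
We must compute the hypercohomology of the complex of vector bundles
\[
\HHom(F^{\oplus2},E)\longrightarrow
\HHom(E,E)\oplus\HHom(F^{\oplus2},F^{\oplus2})\longrightarrow
\HHom(E,F^{\oplus2}),
\]
in degrees $-1,0,1$. The first term has no cohomology, since $F\in\ca$, and
the second has only global sections. So the hypercohomology vanishes in
negative degrees, and in degrees $0$ and $1$ it is the kernel and the cokernel
of
\[
\Lambda\oplus\mathrm{Mat}_2(k)\longrightarrow H^{\oplus2},\qquad
(\lambda,g)\mapsto\varphi\lambda-g\varphi.
\]
The matrices $g$ give all pairs with entries in the span of
$\varphi_1,\varphi_2$, while $z_1$ and $z_2$ give $(\varphi_0,0)$ and
$(0,\varphi_0)$. The map is thus a surjection from a space of dimension $7$
to one of dimension $6$.
\end{proof}

The singularity is used in the last lemma. The idea is to compare two
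computations of the growth of Betti numbers over $\Lambda$.

\begin{lemma}\label{Lperp}
Suppose $m$ is large enough. If $B\in\dperf X$ satisfies $\Hom^*(S_a,B)=0$
for all $0\leq a\leq r+1$, then $B=0$.
\end{lemma}

\begin{proof}
For a complex $N$ of $\Lambda$--modules, with finite-dimensional total
cohomology, put
\[
\sigma(N)=\lim_{n\to\infty}2^{-n}\dim\Tor^\Lambda_n(N,k).
\]
The sequence is eventually constant. Indeed the high syzygies in a minimal
resolution of $N$ are killed by $J$, and $\dim\Tor^\Lambda_n(k,k)=2^n$. The
function $\sigma$ is additive on direct sums, is subadditive on triangles,
and vanishes on perfect complexes. Moreover $\sigma(k)=1$ and
$\sigma(\T^{-i}N)=2^i\sigma(N)$. For a finite-dimensional graded vector space
$V$ write $|V|=\sum_i2^i\dim V^i$. Subadditivity gives
\begin{equation}\label{Ebound}
\sigma(N)\leq|H^*(N)|.
\end{equation}
The exact sequence $0\to k^{\oplus3}\to\Lambda^{\oplus2}\to\Lambda^*\to0$
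shows that $\sigma(\T^{-1}\Lambda^*)=3$.

Consider the exact functor $\Theta=\mathbf{R}\!\Hom(E,-):\dperf X\to\D(\Lambda)$.
By Lemma~\ref{LE}(i), the fiber of $E$ at a smooth point of $Y$ is a cyclic
$\Lambda$--module of dimension $3$, hence is free. Therefore
$\Theta(\co_{D_i})\cong\Lambda^*$. The sequence
$0\to F\to L\to\bigoplus_i\co_{D_i}\to0$ gives a triangle
\[
\T^{-1}\Theta(L)\longrightarrow\T^{-1}(\Lambda^*)^{\oplus r}\longrightarrow
\Theta(F)\longrightarrow\Theta(L),
\]
whence $\sigma(\Theta F)\geq3r-2\sigma(\Theta L)$. The complex $\Theta(L)$ can
be computed on $Y$, so it does not depend on $m$. For $m$ large we therefore
have
\begin{equation}\label{Ebig}
\sigma(\Theta F)>2.
\end{equation}

Now let $B$ be as in the statement. Put $V=\Hom^*(F,B)$, and let $B'$ be the
cone of the evaluation map $\bigoplus_iV^i\oo\T^{-i}F\to B$. Then
$\Hom^*(F,B')=0$, and $\Hom^*(S_a,B')=0$ for $a\geq1$. So $B'$ is right
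orthogonal to $\ca$, and lies in the thick subcategory generated by $E$. As
$\Theta(E)=\Lambda$, the complex $\Theta(B')$ is perfect over $\Lambda$. It
follows that
\[
\sigma(\Theta B)=|V|\,\sigma(\Theta F).
\]
On the other hand, the vanishing of $\Hom^*(S_0,B)$ says that
$H^*(\Theta B)\cong V\oplus V$, and so $\sigma(\Theta B)\leq2|V|$ by
\eqref{Ebound}. In view of \eqref{Ebig} we must have $V=0$, and then also
$\Hom^*(E,B)=0$. Thus $B$ is right orthogonal to $E,F,S_1,\ldots,S_{r+1}$.
These generate $\dperf X$, hence $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsurface}]
Take $X$ as in Construction~\ref{CX}, with $m$ large enough for
Lemmas~\ref{LH} and~\ref{Lperp}, and apply Lemma~\ref{Lt} to
$S_0,S_1,\ldots,S_{r+1}$. Condition (i) holds for $S_0$ by Lemma~\ref{LS},
and for the others because they are exceptional. Condition (ii) holds because
$(F,S_1,\ldots,S_{r+1})$ is an exceptional sequence and $\Hom^*(\ca,E)=0$.
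Condition (iii) is Lemma~\ref{Lperp}. We obtain a non-degenerate \tstr\ on
$\dperf X$ which is bounded below. The duality $B\mapsto B^\vee$ takes it to a
non-degenerate \tstr\ which is bounded above.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{Lperp} depends on $\Lambda^*$ having infinite
projective dimension, which reflects the fact that the singular point of $X$
is not Gorenstein. We do not know whether the perfect complexes on a singular
Gorenstein variety can have a non-degenerate \tstr. Nor do we know a
characterization of the morphisms $f$, of infinite Tor-dimension, which
satisfy condition (ii) or (iii) of Theorem~\ref{Tmain}.
\end{remark}

\end{document}
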